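\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\BH}{\mathrm{BH}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\pihat}{\widehat{\pi}}
\newcommand{\pibar}{\bar{\pi}}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{On admissible and adaptive improvements of the\\ Benjamini--Hochberg procedure}
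\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Benjamini--Hochberg (BH) procedure leaves part of its error budget unspent whenever some hypotheses are false.
Adaptive procedures such as Storey's recover this budget by choosing the level after seeing the data, but they sometimes drop discoveries that BH would have made. The known procedures that never drop a discovery recover only part of it.
We show that, for independent p-values, one can have both.
We construct a procedure that controls the false discovery rate in finite samples, always contains BH, and is admissible among monotone procedures. Whenever BH rejects anything, it also contains Storey's procedure with a capped level and with critical values shifted by a constant number of ranks.
For Storey's parameter $\lambda=1/2$ and level cap $1/4$, two ranks suffice. As the number of hypotheses grows, the smallest shift that any procedure can achieve at level $\alpha$ converges to $\lambda/\{2\pi(1-\lambda)(1-\alpha)\}$.
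\end{abstract}

{\setcounter{tocdepth}{1}\small\tableofcontents}

\section{Introduction}

A geneticist tests ten thousand hypotheses and wants a false discovery rate (FDR) of at most $\alpha=0.05$. She runs the procedure of \citet{bh1995}. She also runs the procedure of \citet{storey2004}, which estimates the proportion of true nulls by some $\pihat$ and applies BH at level $\alpha/\pihat$. If $\pihat=0.8$ the second list is the longer one, and if $\pihat=1.03$ the first is. She reports whichever is longer. May she do this?

She may not. Each procedure controls the FDR for independent p-values, but her level $\max\{\alpha,\alpha/\pihat\}$ was chosen post hoc, and when all hypotheses are null her FDR exceeds $\alpha$. She has to commit to one procedure in advance, and either choice can be regretted. With a proportion $\pi_0$ of true nulls, BH spends at most $\pi_0\alpha$ of the budget. Storey's procedure can spend nearly all of it, but it falls behind BH about half of the time when signals are rare, which is when each discovery matters most.

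This dilemma has accompanied adaptive FDR control since \citet{bh2000}. \citet{goeman2026} surveys the adaptive procedures, observes that none of them improves on BH uniformly, and points to the resulting trade-off as a reason that researchers avoid them. Two uniform improvements are known. Minimally adaptive BH \citep[MABH;][]{solari2017} is admissible \citep{ramdas2026}, but its gain vanishes as the number of hypotheses grows. Closed BH \citep{goeman2026} has a gain that persists, but it is inadmissible \citep{ramdas2026} and, as we will see, it can fall far short of the adaptive procedures. To our knowledge the following question has been open, even under independence:
\begin{quote}
\emph{Can a procedure keep every BH discovery, gain the full power of adaptivity, and be admissible? If so, what does it pay relative to Storey's procedure?}
\end{quote}
The answer is yes, and the price is a bounded number of ranks. Here is a special case.

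\begin{tcolorbox}[breakable,colback=gray!10,colframe=gray!10,sharp corners]
\begin{example}[The geneticist's rule, repaired]
\label{ex:rule}
Take $K\ge2$ independent p-values and $\alpha\le 1/8$. Let $\pihat=2(1+\#\{i:p_i>1/2\})/K$. If BH at level $\alpha$ rejects nothing, stop. Otherwise report the longer of two lists: that of BH, and that of the step-up procedure with critical values
\[
\min\left\{\frac{\alpha\,(r-2)_+}{K\pihat},\ \frac{r}{4K}\right\},\qquad r=1,\dots,K .
\]
This rule has FDR at most $\alpha$. It becomes admissible once the level of the BH list is multiplied by a suitable constant in $[1,K/(K-1)]$. For $\alpha=0.05$ and large $K$, the shift $2$ can be replaced by $0.17$, but not by $0.16$.
\end{example}
\end{tcolorbox}

Our admissibility criterion parallels one in the theory of post-hoc testing of \citet{chugg2026}, who study a single hypothesis. In that theory a data-dependent level is legitimate when an associated statistic is an e-variable. A test whose e-variable has mean below one can be improved by spending the remainder, and under suitable conditions a mean of exactly one (sharpness) certifies admissibility. An adaptive FDR procedure also chooses its level post hoc, but it carries one e-variable for each possible number of false hypotheses. We will see that admissibility follows once just two of them are sharp. The main work is to keep all the others valid.

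\subsection{Contributions}

\paragraph{A criterion for admissibility.}
We consider step-up procedures whose level may depend on both the data and the rank. We characterize the valid ones, and show that those which are sharp with zero and with one false hypothesis are admissible (Section~\ref{sec:properties}).

\paragraph{Switching between BH and Storey.}
Suppose one insists on Storey's critical values with no shift. We find exactly how small $\pihat$ must be before one may switch to them from BH. The margin $1-\pihat$ must be of order $\sqrt{\log K/K}$, and we identify the constant (Section~\ref{sec:warmup}).

\paragraph{The price of containing BH.}
A shift in rank removes the need for a margin. We give an explicit shift that works for every $K$, and we determine the limit of the smallest possible shift (Section~\ref{sec:price}).

\medskip
\noindent In brief, our main results are:
\begin{enumerate}
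\item an admissible uniform improvement of BH that stays within a constant number of ranks of Storey's procedure (Theorem~\ref{thm:finite});
\item the sharp asymptotic value of that constant, with a lower bound that applies to all procedures (Theorem~\ref{thm:sharp});
\item a version that attains oracle power in concave mixture models (Theorem~\ref{thm:oracle}), where it can outperform closed BH by an arbitrarily large factor (Proposition~\ref{prop:closed}).
\end{enumerate}

\subsection{Related Work}

Adaptive procedures with finite-sample FDR control include those of \citet{storey2004}, \citet{bky2006} and \citet{br2009}. More recently, \citet{gao2026} give estimators of $\pi_0$ with optimal power, and \citet{ignatiadis2026} use compound e-values to improve many adaptive procedures uniformly. As the latter authors point out, their improvements do not dominate BH itself. Our FDR calculations use the leave-one-out argument and the Dirac--uniform models that are standard in this literature \citep[see also][]{finner2009}.

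The closest work concerns uniform improvements of BH. The device of stopping when BH is empty, and raising the level otherwise, is taken from \citet{solari2017}. \citet{ramdas2026} proves that their procedure is admissible among monotone procedures. We rely on the account of this result in \citet{mostow2026}. Our Theorem~\ref{thm:admissible} includes MABH as the case of a constant level, and we claim no novelty for that case. Both MABH and closed BH remain valid under the positive dependence condition (PRDS) of \citet{by2001}. We make no such claim for our procedures. Table~\ref{tab:compare} gives a comparison.

Post-hoc levels were put on a decision-theoretic footing by \citet{grunwald2024}. That the false discovery proportion divided by $\alpha$ is an e-variable underlies the e-closure principle of \citet{xu2025}. \citet{sun2026} develop a complete class theory for FDR procedures whose inputs are arbitrarily dependent e-values, and they leave procedures based on p-values outside the scope of that theory.

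\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & Contains BH & Oracle power & Admissible & Valid under PRDS\\\hline
BH & yes & no & no & yes\\
Storey & no & yes & no & no\\
MABH & yes & no & yes & yes\\
Closed BH & yes & no & no & yes\\
This paper & yes & yes & yes & not claimed\\\hline
\end{tabular}
\caption{Procedures that control the FDR under independence. Oracle power is meant in the sense of Theorem~\ref{thm:oracle}, with Storey's parameter tending to one. Admissibility is among monotone procedures.}
\label{tab:compare}
\end{table}

\subsection{Outline}

Section~\ref{sec:setup} defines the procedures and the notion of admissibility. Section~\ref{sec:warmup} treats levels that do not depend on the rank. Section~\ref{sec:properties} gives the general criteria for validity and admissibility, and Section~\ref{sec:price} contains the main theorems. Section~\ref{sec:summary} lists what remains open. Proofs not given in the text are in Appendix~\ref{app:proofs}.

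\section{FDR control with a post-hoc level}
\label{sec:setup}

Fix $K\ge2$ and $\alpha>0$ with $\alpha'\equiv\alpha K/(K-1)<1$, and write $[K]=\{1,\dots,K\}$. A \emph{model} consists of a set $S\subseteq[K]$ of true nulls and independent p-values $p_1,\dots,p_K$ in $(0,1]$, such that $P(p_i\le t)\le t$ for all $i\in S$ and $t\in[0,1]$. The other p-values have arbitrary distributions. We write $s=|S|$ and $m=K-s$.

A \emph{procedure} is a Borel map $D$ from $(0,1]^K$ to the subsets of $[K]$. Its false discovery proportion is $\FDP(D)=|D\cap S|/\max\{|D|,1\}$, and its FDR is $\E[\FDP(D)]$. We call $D$ \emph{valid} if its FDR is at most $\alpha$ in every model.

Given $0\le t_1\le\dots\le t_K$, the \emph{step-up procedure} with these critical values finds the largest $r$ such that at least $r$ p-values are at most $t_r$, and rejects those p-values. It rejects nothing if there is no such $r$. By maximality, it rejects exactly $r$ hypotheses. The procedure $\BH_\gamma$ has $t_r=\gamma r/K$, and $\BH$ means $\BH_\alpha$.

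Fix $\lambda\in[\alpha',1)$ and put $q=1-\lambda$. Storey's estimate of the null proportion is $\pihat(N(p))$, where
\[
N(p)=\#\{i:p_i>\lambda\},\qquad \pihat(n)=\frac{n+1}{Kq}.
\]

\begin{definition}[Level function]
\label{def:level}
A \emph{level function} is a map $a:\{0,\dots,K\}\times[K]\to[\alpha,\lambda]$ such that $a(n,r)$ is nonincreasing in $n$ and nondecreasing in $r$. Let $\SU_a(p)$ be the step-up procedure with critical values $r\,a(N(p),r)/K$. Define
\[
D_a(p)=\begin{cases}\SU_a(p),&\text{if }\BH(p)\ne\emptyset,\\ \emptyset,&\text{otherwise.}\end{cases}
\]
\end{definition}

Since $a\ge\alpha$, the procedure $D_a$ always contains BH. The choice $a\equiv\alpha$ gives BH and the choice $a\equiv\alpha'$ gives MABH. We call the condition $\BH(p)\neq\emptyset$ the \emph{gate}. It is the global test of \citet{simes1986}, and Lemma~\ref{lem:gate} shows that it cannot be avoided.

\subsection{Admissible procedures}

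\begin{definition}[Admissibility]
\label{def:admissible}
A procedure $D$ is \emph{monotone} if $|D(p)|$ is nonincreasing in each p-value. A procedure $D'$ \emph{dominates} $D$ if $|D'(p)|\ge|D(p)|$ for all $p\in(0,1]^K$, with strict inequality for some $p$. We call $D$ \emph{admissible} if it is valid and monotone, and no valid monotone procedure dominates it.
\end{definition}

A competitor is not required to keep the discoveries of $D$, to be symmetric, or to be a step-up procedure. In particular, an admissible procedure has no valid monotone improvement in the sense of set inclusion.

\subsection{Notation and further background}

An e-variable is a nonnegative random variable with mean at most one, and it is \emph{sharp} if the mean equals one. Thus $D$ is valid exactly when $\FDP(D)/\alpha$ is an e-variable in every model. A model is \emph{Dirac--uniform} if its null p-values are uniform and its other p-values are constants in $(0,\alpha/K]$.

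The definition of $\SU_a$ makes sense on all of $[0,1]^K$. We write $p^{i\to0}$ for $p$ with its $i$th coordinate set to zero. Let
\[
R_a(p)=|\SU_a(p)|,\qquad A_a(p)=a(N(p),R_a(p)),
\]
where $A_a$ is defined whenever $R_a\ge1$. This is the level that is actually used. Lowering a p-value cannot increase $N$, so it cannot decrease any critical value. Hence $R_a$ and $A_a$ are nonincreasing in $p$, and $D_a$ is monotone. For $1\le m\le K-1$ and $s=K-m$, define
\begin{equation}
\label{eq:ell}
\ell_m(a)=\frac sK\,\E\big[A_a(U_1,\dots,U_{s-1},0,\dots,0)\big],
\end{equation}
where the $U_j$ are independent uniform variables. The inequality $\ell_m(a)\le\alpha$ says that the post-hoc level, divided by the oracle level $\alpha K/s$, is an e-variable.

We write $B_j$ for a binomial variable with $j$ trials and success probability $q$. We will use the identity
\begin{equation}
\label{eq:bias}
\frac sK\,P(B_{s-1}=n)=\pihat(n)\,P(B_s=n+1),\qquad 0\le n\le s-1.
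\end{equation}

\section{Warmup: Switching between BH and Storey}
\label{sec:warmup}

We first consider levels $a(n)$ that do not depend on the rank. With the level capped at $\lambda$, the geneticist's choice is
\[
v(n)=\min\big\{\lambda,\ \max\{\alpha,\ \alpha/\pihat(n)\}\big\}.
\]
The levels between that of BH and this one can be classified completely.

\begin{proposition}
\label{prop:classify}
Let $a(n)$ be a level function that does not depend on $r$ and satisfies $a\le v$. Then $D_a$ is valid if and only if $\E[a(B_{K-2})]\le\alpha'$. It is admissible if and only if $\E[a(B_{K-2})]=\alpha'$.
\end{proposition}

So there is a budget of $\alpha'-\alpha$ to distribute over the values of $N$. MABH spreads it evenly, although $N$ will almost never take its typical null values when many hypotheses are false. The likelihood ratio of many false hypotheses against a single one is decreasing in $N$. As in \citet{chugg2026}, this suggests moving the budget to where the likelihood ratio is largest.

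\begin{proposition}
\label{prop:switch}
Fix $0<\alpha<\lambda<1$. For all sufficiently large $K$ there are an integer $n^*$ and a number $a^*\in[\alpha,v(n^*+1))$ such that
\[
a(n)=\begin{cases}v(n),&n\le n^*,\\ a^*,&n=n^*+1,\\ \alpha,&n>n^*+1\end{cases}
\]
defines an admissible procedure. No valid procedure contains the rule obtained by replacing $a^*$ with $v(n^*+1)$. Moreover,
\[
1-\pihat(n^*)\sim\sqrt{\frac{\lambda\log K}{(1-\lambda)K}}\qquad\text{as }K\to\infty.
\]
\end{proposition}

For $K=10^4$ and $\lambda=1/2$, a normal approximation places the cutoff near $\pihat=0.97$. Above the cutoff, the rule forgoes Storey's gain altogether. When a fixed fraction of the hypotheses is rejected, this can amount to a shift of order $\sqrt{K\log K}$ ranks. Section~\ref{sec:price} reduces the shift to a constant.

\section{Properties of valid and admissible rules}
\label{sec:properties}

The results in this section hold for every level function. The first says that the exact value of a rejected p-value does not matter.

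\begin{lemma}
\label{lem:loo}
Let $p\in[0,1]^K$ and $p'=p^{i\to0}$. Then $i\in\SU_a(p)$ if and only if $p_i\le R_a(p')A_a(p')/K$. In that case $R_a(p)=R_a(p')$.
\end{lemma}
\begin{proof}
Either condition implies $p_i\le\lambda$. Then $N(p)=N(p')$, so $p$ and $p'$ have the same critical values $t_r$. Either condition now states that $p_i\le t_{r_0}$, where $r_0$ is $R_a(p)$ or $R_a(p')$ respectively. For all $r\ge r_0$, the vectors $p$ and $p'$ have the same number of coordinates at most $t_r$. Hence $R_a(p)=R_a(p')=r_0$, and the other condition follows.
\end{proof}

\begin{proposition}
\label{prop:valid}
Let $a$ be a level function.
\begin{enumerate}
\item[(a)] If $m=0$, the FDR of $D_a$ is at most $\alpha$. If $1\le m\le K-1$, it is at most $\ell_m(a)$. Both bounds are attained in every Dirac--uniform model. Hence $D_a$ is valid if and only if $\ell_m(a)\le\alpha$ for all $1\le m\le K-1$.
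\item[(b)] If some valid procedure $D'$ satisfies $|D'|\ge|D_a|$ everywhere, then $D_a$ is valid.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $R^i=R_a(p^{i\to0})\ge1$ and $A^i=A_a(p^{i\to0})$. These are independent of $p_i$. By Lemma~\ref{lem:loo},
\[
\E[\FDP(\SU_a)]=\sum_{i\in S}\E\left[\frac{\ind{p_i\le R^iA^i/K}}{R^i}\right]\le\frac1K\sum_{i\in S}\E[A^i],
\]
with equality if the null p-values are uniform. If $m=0$, then $\FDP(D_a)=\ind{\BH\neq\emptyset}=\FDP(\BH)$, and we apply the display with $a\equiv\alpha$. If $m\ge1$, we use $\FDP(D_a)\le\FDP(\SU_a)$. As $A_a$ is symmetric and nonincreasing, $\E[A^i]$ can only grow when the null p-values are replaced by uniforms and the others by zeros. This gives the bound $\ell_m(a)$. In a Dirac--uniform model with $m\ge1$, the gate is always open and the non-null p-values are at most every critical value, so each step is an equality. The FDR is zero when $m=K$. This proves (a).

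In a Dirac--uniform model with $m\ge 1$, the procedure $D_a$ rejects all $m$ false hypotheses. Therefore
\begin{equation}
\label{eq:more}
\FDP(D')\ge1-\frac m{|D'|}\ge1-\frac m{|D_a|}=\FDP(D_a).
\end{equation}
Taking expectations gives $\ell_m(a)\le\alpha$, which proves (b).
\end{proof}

The case $m=0$ imposes no constraint on $a$. This is what the gate achieves: when every hypothesis is null, further rejections after the first cost nothing. The gate is also necessary.

\begin{lemma}
\label{lem:gate}
Let $D'$ be valid, with $D'\ne\emptyset$ whenever $\BH\ne\emptyset$. Then $D'(p)=\emptyset$ for Lebesgue-almost every $p$ with $\BH(p)=\emptyset$. If $D'$ is monotone, this holds for every such $p$.
\end{lemma}
\begin{proof}
With $K$ uniform nulls, $P(D'\ne\emptyset)\le\alpha=P(\BH\neq\emptyset)$. This gives the first claim. If $\BH(p)=\emptyset$, then BH is also empty on a box $\prod_j(p_j-\eps,p_j]$. A monotone $D'$ with $D'(p)\neq\emptyset$ would be nonempty on all of this box, which has positive measure.
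\end{proof}

Every $D_a$ is sharp in the Dirac--uniform model with $m=0$. Sharpness at $m=1$ is all that is further needed.

\begin{theorem}
\label{thm:admissible}
Suppose that $D_a$ is valid.
\begin{enumerate}
\item[(a)] If $\ell_1(a)=\alpha$, then $D_a$ is admissible. Moreover, let $D'$ be any valid procedure with $|D'|\ge|D_a|$, monotone or not. Then $|D'(p)|=|D_a(p)|$ for almost every $p$ such that $\BH(p)=\emptyset$ or $\min_ip_i\le\alpha/K$.
\item[(b)] If $\ell_m(a)<\alpha$ for all $1\le m\le K-1$, then $D_a$ is inadmissible.
\end{enumerate}
\end{theorem}

The idea behind (a) is that a monotone competitor which gains a discovery at $p$ keeps that gain when one of the rejected p-values is made very small. The gain then appears in a model with one false hypothesis, where no budget is left.

\section{The price of containing BH}
\label{sec:price}

Fix a cap $\beta\in[\alpha',\lambda)$. For $c\ge0$, let $\St_c$ be the step-up procedure with critical values
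\[
\min\left\{\frac{\alpha\,(r-c)_+}{K\,\pihat(N)},\ \frac{\beta r}K\right\}.
\]
Thus $\St_0$ is Storey's procedure with its level capped at $\beta$, and $c$ is a shift in rank. The cap has no effect when $\pihat(N)\ge\alpha/\beta$. For $b\in[1,K/(K-1)]$, define the level function
\begin{equation}
\label{eq:abc}
a_{b,c}(n,r)=\min\left\{\beta,\ \alpha\max\left\{b,\ \frac{(1-c/r)_+}{\pihat(n)}\right\}\right\},
\end{equation}
and write $D_{b,c}$ for the resulting procedure. Taking the maximum of two sequences of critical values gives the union of the two step-up procedures. Hence
\[
D_{b,c}=\BH_{b\alpha}\cup\St_c\qquad\text{whenever }\BH\ne\emptyset .
\]
In particular, $D_{1,c}$ is the smallest procedure that contains BH and also contains $\St_c$ when the gate is open.

\subsection{A shift that works for every $K$}

\begin{theorem}
\label{thm:finite}
Let $K\ge2$ and $\alpha'\le\beta<\lambda<1$. Put $g=\lambda/(\lambda-\beta)$, and suppose that
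\begin{equation}
\label{eq:c0}
c\ \ge\ c_0\equiv\frac{\lambda}{1-\lambda}\cdot\frac{g(g+2)}4 .
\end{equation}
Then $D_{1,c}$ is valid. Moreover, the equation $\ell_1(a_{b,c})=\alpha$ has a solution $b\in[1,K/(K-1)]$, and for any such solution $D_{b,c}$ is admissible.
\end{theorem}

With $\lambda=1/2$ and $\beta=1/4$ we have $g=2$ and $c_0=2$, which is Example~\ref{ex:rule}. The constant $b$ does not depend on the data. A user who does not wish to compute it can take $b=1$, giving up a factor of at most $K/(K-1)$ in the level.

Here is why a constant shift can be enough. With $m$ strong signals, BH leaves a fraction $m/K$ of the budget unspent. There are then on the order of $m$ rejections, so the shift leaves a fraction of order $c/m$ of Storey's budget unspent. Taking the longer list is harmful only through the noise in $\pihat$, which has variance of order $1/K$. Either reserve can be small, but their product is of order $c/K$ for every $m$. The proof shows that it suffices for this product to exceed a multiple of the variance.

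\subsection{The smallest possible shift}

The two reserves balance when $m$ is of order $\sqrt K$, and this regime determines the exact price. Define
\[
c_K=\inf\{c\ge0:\text{some valid procedure contains }D_{1,c}\}.
\]
No monotonicity or other structure is required of the procedures in this definition.

\begin{theorem}
\label{thm:sharp}
Fix $0<\alpha<\beta<\lambda<1$. Then
\[
\lim_{K\to\infty}c_K=c^*\equiv\frac{\lambda}{2\pi(1-\lambda)(1-\alpha)} .
\]
For each $c>c^*$ and all sufficiently large $K$, the conclusions of Theorem~\ref{thm:finite} hold.
\end{theorem}

The limit does not depend on the cap. For $\lambda=1/2$ and $\alpha=0.05$ it is $0.1675\ldots$, about one sixth of a rank. Since $c^*>0$, the gate alone does not repair the geneticist's rule when $K$ is large. By the second part of the theorem, requiring admissibility adds nothing to the limiting price.

\subsection{Oracle power}

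Now let the p-values be i.i.d.\ with a continuous concave distribution function $F$ on $[0,1]$, with $F(0)=0$. Assume that
\begin{equation}
\label{eq:F}
F'(0+)>1/\alpha,\qquad \pibar\equiv F'(1-)>\alpha .
\end{equation}
The first condition ensures that BH rejects a positive fraction of the hypotheses. The number $\pibar$ is the largest proportion of uniform nulls that is compatible with $F$. For $\gamma\in[\alpha,1)$, let $\rho(\gamma)$ be the unique solution in $(0,1)$ of $F(\gamma\rho)=\rho$. This is the limiting fraction rejected by $\BH_\gamma$ \citep{gw2002}. The oracle fraction is $\rho^*=\rho(\alpha/\pibar)$.

\begin{theorem}
\label{thm:oracle}
For large $K$, let $D_K$ be the admissible procedure of Theorem~\ref{thm:finite} with $\lambda=1-K^{-1/2}$, $\beta=\lambda-K^{-1/8}$ and $c=c_0$. Under \eqref{eq:F}:
\begin{enumerate}
\item[(a)] $|D_K|/K\to\rho^*$ in probability;
\item[(b)] for any valid procedures $D'_K$ and any $x>\rho^*$, we have $\limsup_KP(|D_K'|\ge xK)<1$.
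\end{enumerate}
\end{theorem}

So no valid procedure reliably rejects a larger fraction, whether or not it contains BH. The tuning is chosen to keep the proof short. Letting $\lambda\to1$ is a standard device \citep{neuvial2013}, and (b) is a version of known limits for the two-groups model \citep[see][]{nie2023}. What is new is that an admissible uniform improvement of BH attains the limit.

MABH rejects the same limiting fraction as BH. Closed BH can do better, but it need not reach the oracle.

\begin{proposition}
\label{prop:closed}
Assume \eqref{eq:F}. If $\rho^*<1-\pibar$, there is a $y<\rho^*$ such that closed BH makes at most $\lceil yK\rceil$ rejections with probability tending to one. For each $\alpha\le1/4$, the ratio $\rho^*/y$ can be made arbitrarily large by the choice of $F$.
\end{proposition}

The condition $\rho^*<1-\pibar$ says that the oracle makes fewer discoveries than there are false hypotheses, as happens when signals are weak.

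\section{Summary}
\label{sec:summary}

For independent p-values, keeping every BH discovery is compatible with adaptivity and with admissibility. There are two unavoidable costs. Nothing can be rejected when BH rejects nothing, and Storey's critical values must be shifted by a bounded number of ranks, whose limit we found exactly.

Several questions remain. First, our results assume independence, and we have not found an explicit admissible improvement of closed BH under PRDS. Second, admissibility is relative to monotone competitors. Theorem~\ref{thm:admissible} confines the gains of any other competitor, up to a null set, to the region where BH rejects something and Bonferroni's procedure does not. It does not exclude gains there. Third, the constant $c_0$ is much larger than $c^*$, and it would be useful to know the smallest shift that works for all $K$, with or without a cap on the level.

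\begin{thebibliography}{99}\small
\bibitem[Benjamini and Hochberg(1995)]{bh1995} Y.~Benjamini and Y.~Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57:289--300, 1995.
\bibitem[Benjamini and Hochberg(2000)]{bh2000} Y.~Benjamini and Y.~Hochberg. On the adaptive control of the false discovery rate in multiple testing with independent statistics. \emph{J. Educ. Behav. Stat.}, 25:60--83, 2000.
\bibitem[Benjamini et~al.(2006)]{bky2006} Y.~Benjamini, A.~M. Krieger, and D.~Yekutieli. Adaptive linear step-up procedures that control the false discovery rate. \emph{Biometrika}, 93:491--507, 2006.
\bibitem[Benjamini and Yekutieli(2001)]{by2001} Y.~Benjamini and D.~Yekutieli. The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.}, 29:1165--1188, 2001.
\bibitem[Blanchard and Roquain(2009)]{br2009} G.~Blanchard and E.~Roquain. Adaptive false discovery rate control under independence and dependence. \emph{J. Mach. Learn. Res.}, 10:2837--2871, 2009.
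\bibitem[Chugg et~al.(2026)]{chugg2026} B.~Chugg, T.~Lardy, A.~Ramdas, and P.~Gr\"unwald. On admissibility in post-hoc hypothesis testing. \emph{Int. J. Approx. Reason.}, 2026.
\bibitem[Finner et~al.(2009)]{finner2009} H.~Finner, T.~Dickhaus, and M.~Roters. On the false discovery rate and an asymptotically optimal rejection curve. \emph{Ann. Statist.}, 37:596--618, 2009.
\bibitem[Gao and Roquain(2026)]{gao2026} Z.~Gao and E.~Roquain. On min-Storey estimators for multiple testing and conformal novelty detection. arXiv:2603.17984, 2026.
\bibitem[Genovese and Wasserman(2002)]{gw2002} C.~Genovese and L.~Wasserman. Operating characteristics and extensions of the false discovery rate procedure. \emph{J. R. Stat. Soc. B}, 64:499--517, 2002.
\bibitem[Goeman(2026)]{goeman2026} J.~Goeman. A uniform improvement of the Benjamini-Hochberg procedure via e-closure. arXiv:2606.01854, 2026.
\bibitem[Gr\"unwald(2024)]{grunwald2024} P.~Gr\"unwald. Beyond Neyman--Pearson: e-values enable hypothesis testing with a data-driven alpha. \emph{Proc. Natl. Acad. Sci.}, 121, 2024.
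\bibitem[Ignatiadis et~al.(2026)]{ignatiadis2026} N.~Ignatiadis, R.~Wang, and A.~Ramdas. Tiny but uniform improvements of adaptive BH procedures via compound e-values. arXiv:2603.21424, 2026.
\bibitem[Karlin(1968)]{karlin1968} S.~Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem[Mostow et~al.(2026)]{mostow2026} S.~Mostow, N.~Ignatiadis, and D.~Xiang. A minimally adaptive Support Line procedure. arXiv:2611.37773, 2026.
\bibitem[Neuvial(2013)]{neuvial2013} P.~Neuvial. Asymptotic results on adaptive false discovery rate controlling procedures based on kernel estimators. \emph{J. Mach. Learn. Res.}, 14:1423--1459, 2013.
\bibitem[Nie and Wu(2023)]{nie2023} Y.~Nie and Y.~Wu. Large-scale multiple testing: fundamental limits of false discovery rate control and compound oracle. arXiv:2302.06809, 2023.
\bibitem[Pr\'ekopa(1973)]{prekopa1973} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)}, 34:335--343, 1973.
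\bibitem[Ramdas(2026)]{ramdas2026} A.~Ramdas. Minimally adaptive BH is admissible, canonical closed BH is not. Stanford Digital Repository, doi:10.25740/tf843rn7918, 2026.
\bibitem[Scarf(1958)]{scarf1958} H.~Scarf. A min-max solution of an inventory problem. In \emph{Studies in the Mathematical Theory of Inventory and Production}. Stanford University Press, 1958.
\bibitem[Simes(1986)]{simes1986} R.~J. Simes. An improved Bonferroni procedure for multiple tests of significance. \emph{Biometrika}, 73:751--754, 1986.
\bibitem[Solari and Goeman(2017)]{solari2017} A.~Solari and J.~J. Goeman. Minimally adaptive BH: a tiny but uniform improvement of the procedure of Benjamini and Hochberg. \emph{Biom. J.}, 59:776--780, 2017.
\bibitem[Storey et~al.(2004)]{storey2004} J.~D. Storey, J.~E. Taylor, and D.~Siegmund. Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B}, 66:187--205, 2004.
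\bibitem[Sun and Wang(2026)]{sun2026} L.~Sun and R.~Wang. Admissibility and complete classes for false discovery rate control with e-values. arXiv:2607.14380, 2026.
\bibitem[Xu et~al.(2025)]{xu2025} Z.~Xu, A.~Solari, L.~Fischer, R.~de~Heide, A.~Ramdas, and J.~Goeman. Bringing closure to false discovery rate control: a general principle for multiple testing. arXiv:2509.02517, 2025.
\end{thebibliography}

\appendix

\section{Auxiliary results and omitted proofs}
\label{app:proofs}

Throughout, $\sigma^2=\lambda/q$ and $s=K-m$.

\subsection{Technical Lemmas}

\begin{lemma}
\label{lem:moments}
Let a vector in $[0,1]^K$ have $k\ge1$ coordinates equal to zero, $j$ independent coordinates uniform on $(0,\lambda]$, and all others equal to one. Let $R$ be the number of rejections of $\BH_\gamma$, where $\gamma\in[\alpha,\lambda]$. If $j\gamma/(K\lambda)\le\kappa<1$, then
\[
\E[R]\le\frac{k}{1-\kappa}+\frac{\kappa}{(1-\kappa)^2},\qquad \E[R^3]\le C_\kappa k^3,
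\]
where $C_\kappa$ depends only on $\kappa$.
\end{lemma}
\begin{proof}
Write $M_d(k,j)=\E[R^d]$. The count $R$ equals $k$ plus the number of rejected uniform coordinates. Multiply this identity by $R^{d-1}$ and apply Lemma~\ref{lem:loo}, with $a\equiv\gamma$, to each uniform coordinate. For $j\ge1$ we obtain
\[
M_d(k,j)=k\,M_{d-1}(k,j)+\frac{j\gamma}{K\lambda}\,M_d(k+1,j-1),
\]
while $M_d(k,0)=kM_{d-1}(k,0)$. Iterating gives
\[
M_d(k,j)\le\sum_{l=0}^j\kappa^l\,(k+l)\,M_{d-1}(k+l,j-l).
\]
Since $M_0=1$, the case $d=1$ is the first claim. Since $k+l\le k(1+l)$, a bound $M_{d-1}(k,j)\le Ck^{d-1}$ implies $M_d(k,j)\le Ck^d\sum_{l\ge0}\kappa^l(1+l)^d$. The second claim follows by induction.
\end{proof}

The next two lemmas concern $a=a_{b,c}$. For $1\le m\le K-1$, let $B=B_s$ and
\[
Y=1-\frac{bB}{Kq}.
\]
Define a random variable $T$ as follows. Given $B=n+1$, it is distributed as $R_a$ at a vector with $m+1$ zeros, $n$ ones, and $s-B$ independent uniforms on $(0,\lambda]$. Given $B=0$, set $T=m+1$. Put
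\[
\Delta(b,m)=\E\big[\min\{Y,\ c/T\}\big].
\]
Since $a\le\beta$, Lemma~\ref{lem:moments} applies with $\gamma=\beta$, $k=m+1$ and $\kappa=\beta/\lambda$. With $g=\lambda/(\lambda-\beta)=1/(1-\kappa)$, it gives
\begin{equation}
\label{eq:T}
\E[T\mid B]\le g(m+g),\qquad \E[T^3\mid B]\le Cm^3,
\end{equation}
where $C$ depends only on $\beta/\lambda$.

\begin{lemma}
\label{lem:reduction}
We have $1-\Delta(b,m)-P(B<Kq\alpha/\beta)\le\ell_m(a_{b,c})/\alpha\le1-\Delta(b,m)$.
\end{lemma}
\begin{proof}
In \eqref{eq:ell}, the count $N$ is distributed as $B_{s-1}$. Given $N=n$, the count $R_a$ is distributed as $T$ given $B=n+1$. By \eqref{eq:bias}, $\ell_m(a)/\alpha=\E[X]$, where
\[
X=\frac{\pihat(B-1)\,a(B-1,T)}{\alpha}\quad\text{if }B\ge1,\qquad X=0\quad\text{if }B=0 .
\]
Now $\pihat(B-1)=B/(Kq)$, so \eqref{eq:abc} gives
\[
0\le X\le\max\left\{\frac{bB}{Kq},\ 1-\frac cT\right\}=1-\min\{Y,c/T\}.
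\]
Recall that $b\alpha\le\beta$. If $B\ge Kq\alpha/\beta$, the cap in \eqref{eq:abc} is inactive and the upper bound is an equality. Otherwise the upper bound is at most one. Taking expectations proves both inequalities.
\end{proof}

Call $(b,m)$ a \emph{critical pair} if $(b,m)=(1,1)$, or if $b=K/(K-1)$ and $2\le m\le K-1$. Let $\mu=\E[Y]=1-bs/K$, and note that $\Var(Y)=b^2s\sigma^2/K^2$. For the first critical pair $\mu=1/K$, and for the others $\mu=(m-1)/(K-1)$. Hence every critical pair satisfies
\begin{equation}
\label{eq:mu}
\frac m{2K}\le\mu\le\frac mK,\qquad \Var(Y)\le\frac{\sigma^2\mu}{\max\{1,m-1\}} .
\end{equation}

\begin{lemma}
\label{lem:calibrate}
If $\Delta(b,m)\ge0$ for every critical pair, then the conclusions of Theorem~\ref{thm:finite} hold.
\end{lemma}
\begin{proof}
Both $R_{a_{b,c}}$ and $A_{a_{b,c}}$ are nondecreasing in $b$, and therefore so is $\ell_m(a_{b,c})$. By Lemma~\ref{lem:reduction}, we have $\ell_m(a_{b,c})\le\alpha$ for all $m\ge2$ and all $b\in[1,K/(K-1)]$, and also $\ell_1(a_{1,c})\le\alpha$. So $D_{1,c}$ is valid by Proposition~\ref{prop:valid}.

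For a given $b$, almost surely none of the uniforms in \eqref{eq:ell} equals a critical value, and then $R_{a_{b,c}}$ is locally constant in $b$. By dominated convergence, $b\mapsto\ell_1(a_{b,c})$ is continuous. At $b=K/(K-1)$ the level is at least $\alpha'$, so $\ell_1\ge\alpha$ there. Thus $\ell_1(a_{b,c})=\alpha$ has a solution. For any solution, $D_{b,c}$ is valid by Proposition~\ref{prop:valid} and admissible by Theorem~\ref{thm:admissible}.
\end{proof}

\begin{lemma}
\label{lem:gauss}
Let $\xi$ be standard normal, and let $H(u,w)=\E[\min\{u+\sigma\xi,w\}]$ for $u,w>0$. Then $H(u,u)=u-\sigma/\sqrt{2\pi}$, and $H(u,w)>0$ whenever $uw>\sigma^2/(2\pi)$.
\end{lemma}
\begin{proof}
Let $\Psi(z)=\E[(\xi+z)_+]=\int_{-\infty}^z\Phi(y)\,dy$, where $\Phi$ is the normal distribution function. Then $\Psi(0)=1/\sqrt{2\pi}$. With $z=(u-w)/\sigma$,
\[
H(u,w)=u-\sigma\Psi(z)=w-\sigma\Psi(-z).
\]
This gives the first claim. Marginals of log-concave functions are log-concave \citep{prekopa1973}, so $\Phi$ and then $\Psi$ are log-concave. If $H(u,w)\le0$, it follows that $uw\le\sigma^2\Psi(z)\Psi(-z)\le\sigma^2\Psi(0)^2$.
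\end{proof}

\subsection{Proof of Proposition~\ref{prop:classify}}

Here $\ell_m(a)=(s/K)\,\E[a(B_{s-1})]$, so the two stated conditions are $\ell_1(a)\le\alpha$ and $\ell_1(a)=\alpha$. By Proposition~\ref{prop:valid} and Theorem~\ref{thm:admissible}, it suffices to show that $\ell_1(a)\le\alpha$ implies $\ell_m(a)\le\alpha$ for all $m$, and likewise for strict inequalities. We use the classical single-crossing argument \citep{karlin1968}.

By \eqref{eq:bias}, $\ell_m(a)-\alpha=\E[h(B_s)]$, where $h(0)=-\alpha$ and $h(n)=\pihat(n-1)a(n-1)-\alpha$ for $n\ge1$. Let $n_1=\lfloor Kq\rfloor\le K-1$. Since $\alpha\le a\le v$, we have $h(n)\le0$ for $n\le n_1$ and $h(n)>0$ for $n>n_1$. The likelihood ratio
\[
L(n)=\frac{P(B_s=n)}{P(B_{K-1}=n)}=\lambda^{s-K+1}\binom sn\Big/\binom{K-1}n
\]
is nonincreasing on $\{0,\dots,K-1\}$. So $h(n)\{L(n)-L(n_1)\}\le0$ for every $n$. Averaging over $n=B_{K-1}$ and keeping only the term $n=0$, we get
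\[
\ell_m(a)-\alpha\le L(n_1)\{\ell_1(a)-\alpha\}-\alpha\lambda^{K-1}\{L(0)-L(n_1)\}.
\]
The right side is nonpositive if $\ell_1(a)\le\alpha$. It is negative if $\ell_1(a)<\alpha$, because $L(0)>0$. \qed

\subsection{Proof of Proposition~\ref{prop:switch}}

Define the nondecreasing function
\[
G(n)=\sum_{j=0}^nP(B_{K-2}=j)\{v(j)/\alpha-1\}.
\]
By Proposition~\ref{prop:classify}, the rule that uses $v$ up to $n$ and $\alpha$ beyond $n$ is valid if and only if $G(n)\le1/(K-1)$.

Suppose that $n+1\le Kq$. For $j\le n$ we have $v(j)/\alpha=1/\pihat(j)$ unless $j+1<Kq\alpha/\lambda$. The exceptional values of $j$ have exponentially small probability by Hoeffding's inequality, and $1/\pihat(j)\le K$. Using \eqref{eq:bias} with $s=K-1$,
\begin{align*}
G(n)&=\frac K{K-1}P(B_{K-1}\le n+1)-P(B_{K-2}\le n)+o(1/K)\\
&=\lambda P(B_{K-2}=n+1)+\frac{P(B_{K-1}\le n+1)}{K-1}+o(1/K).
\end{align*}
Fix $\theta>0$ and take $n+1=\lfloor Kq-\sqrt{\theta\lambda qK\log K}\rfloor$. The second term is $o(1/K)$ by Chebyshev's inequality. The first is $K^{-(1+\theta)/2+o(1)}$ by Stirling's formula. So for large $K$, we have $G(n)<1/(K-1)$ if $\theta>1$ and $G(n)>1/(K-1)$ if $\theta<1$.

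Let $n^*$ be the largest $n$ with $G(n)\le1/(K-1)$. The bounds just proved show that $n^*$ exists for large $K$ and give the asymptotics of $1-\pihat(n^*)$. Since $G(n^*)\le1/(K-1)<G(n^*+1)$, some $a^*\in[\alpha,v(n^*+1))$ gives $\E[a(B_{K-2})]=\alpha'$. This rule is admissible by Proposition~\ref{prop:classify}. The rule that uses $v$ up to $n^*+1$ is not valid, so no valid procedure contains it by Proposition~\ref{prop:valid}(b). \qed

\subsection{Proof of Theorem~\ref{thm:admissible}}

\emph{Part (a).} Let $D'$ be valid with $|D'|\ge|D_a|$. Lemma~\ref{lem:gate} covers the points where BH is empty, for both claims.

Fix $i\in[K]$ and $x\in(0,\alpha/K]$. Consider the Dirac--uniform model in which $i$ is the only false hypothesis and $p_i=x$. The right side of \eqref{eq:more} has mean $\ell_1(a)=\alpha$, and the left side has mean at most $\alpha$. Therefore
\begin{equation}
\label{eq:slice}
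|D'|=|D_a|\quad\text{almost everywhere on the slice }\{p:p_i=x\}.
\end{equation}
By Fubini's theorem, this proves the claim about arbitrary competitors.

Now let $D'$ be monotone, and suppose that $|D'(p)|>|D_a(p)|$ at a point with $\BH(p)\ne\emptyset$. Choose $i\in D_a(p)$, and let $\tilde p$ be $p$ with $p_i$ replaced by $x=\min\{p_i,\alpha/K\}$. The gate is open at $\tilde p$, and Lemma~\ref{lem:loo} gives $R_a(\tilde p)=R_a(p^{i\to0})=R_a(p)$. Hence $|D'(\tilde p)|\ge|D'(p)|>|D_a(\tilde p)|$.

The procedure $D_a$ depends on its argument only through the indicators $\ind{p_j\le t}$, with $t$ in a fixed finite set. These indicators do not change when the coordinates are lowered slightly. So for small $\eps>0$, $D_a$ is constant on
\[
\{z:\ z_i=x,\ \ \tilde p_j-\eps<z_j\le\tilde p_j\text{ for all }j\neq i\}\subseteq(0,1]^K .
\]
On this set $|D'|\ge|D'(\tilde p)|>|D_a|$, which contradicts \eqref{eq:slice}.

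\emph{Part (b).} Let $a_\eps=\min\{a+\eps,\lambda\}$, which is a level function. As $\eps\downarrow0$, we have $A_{a_\eps}\to A_a$ pointwise, and hence $\ell_m(a_\eps)\to\ell_m(a)$. So $D_{a_\eps}$ is valid for small $\eps$. It is monotone and contains $D_a$. Since $\ell_1(a)<\alpha\le\lambda(K-1)/K$, the level $A_a$ in \eqref{eq:ell} with $m=1$ is below $\lambda$ with positive probability. As $A_{a_\eps}\ge\min\{A_a+\eps,\lambda\}$, we get $\ell_1(a_\eps)>\ell_1(a)$. The two procedures therefore differ, and $D_{a_\eps}$ dominates $D_a$. \qed

\subsection{Proof of Theorem~\ref{thm:finite}}

By Lemma~\ref{lem:calibrate}, it suffices to show that $\Delta(b,m)\ge0$ for each critical pair. We use the quadratic bound behind the mean--variance inequality of \citet{scarf1958}, with a random threshold. For $w\ge0$, apply $z_+\le(z+k)^2/(4k)$ with $z=Y-w$ and $k=\mu+w>0$. This gives
\[
\min\{Y,w\}=Y-(Y-w)_+\ge Y-\frac{(Y+\mu)^2}{4(\mu+w)} .
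\]
Take $w=c/T$. The function $t\mapsto1/(\mu+c/t)=t/(\mu t+c)$ is increasing and concave on $(0,\infty)$, and $Y$ is a function of $B$. Put $\bar T=g(m+g)$. By Jensen's inequality conditionally on $B$, together with \eqref{eq:T},
\[
\Delta(b,m)\ge\mu-\frac{\Var(Y)+4\mu^2}{4(\mu+c/\bar T)}=\frac{4\mu c/\bar T-\Var(Y)}{4(\mu+c/\bar T)} .
\]
By \eqref{eq:mu}, the numerator is nonnegative if
\[
c\ge\frac{\sigma^2\,g(m+g)}{4\max\{1,m-1\}} .
\]
The right side is largest at $m=2$, where it equals $c_0$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Fix $c>0$. Constants below may depend on $\alpha,\beta,\lambda$ and $c$, but not on $K$, $m$ or $b$.

\emph{Step 1: the regime $m\asymp\sqrt K$.} Suppose that $m/\sqrt K\to u\in(0,\infty)$, with any sequence of $b\in[1,K/(K-1)]$. We claim that
\begin{equation}
\label{eq:limit}
\sqrt K\,\Delta(b,m)\to H\big(u,\ c(1-\alpha)/u\big).
\end{equation}
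We have $\sqrt K\mu\to u$ and $K\Var(Y)\to\sigma^2$, and $\sqrt KY$ converges in distribution to $u+\sigma\xi$ by the central limit theorem.

Next we show that $T/m\to1/(1-\alpha)$ in probability. The event $|B-Kq|\le K^{3/4}$ has probability tending to one. Uniformly on this event, $\pihat(B-1)\to1$, and the number $j=s-B$ of uniform coordinates satisfies $j/(K\lambda)\to1$. Hence $\alpha\le a_{b,c}(B-1,r)\le\gamma_K$ for all $r$, for some sequence $\gamma_K\to\alpha$. Lemma~\ref{lem:moments}, applied with $\gamma=\gamma_K$ and $\kappa\to\alpha$, gives
\[
\E[T/m\mid B]\le\frac1{1-\alpha}+o(1)
\]
uniformly on the event. For a lower bound, fix $\eps\in(0,1)$ and let $r=\lfloor(1-\eps)m/(1-\alpha)\rfloor$. Given $B$, the number of coordinates at most $\alpha r/K$ is $m+1$ plus a binomial variable with parameters $j$ and $\alpha r/(K\lambda)$. This number has mean $r+\eps m+o(m)$ and variance $O(m)$. So $T\ge r$ with probability tending to one. As $\eps$ is arbitrary, this and the bound on the mean give the claimed convergence in probability.

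By Slutsky's lemma, $\sqrt K\min\{Y,c/T\}$ converges in distribution to $\min\{u+\sigma\xi,\ c(1-\alpha)/u\}$. Its absolute value is at most $\sqrt K|Y|$, which has a bounded second moment. Uniform integrability now gives \eqref{eq:limit}.

\emph{Step 2: shifts below $c^*$ fail.} Let $c<c^*$ and $u=\sqrt{c(1-\alpha)}$, so that $u<\sigma/\sqrt{2\pi}$. Take $b=1$ and $m=\lfloor u\sqrt K\rfloor$. By \eqref{eq:limit} and Lemma~\ref{lem:gauss}, $\sqrt K\Delta(1,m)\to H(u,u)<0$. Since $\alpha<\beta$, the probability $P(B<Kq\alpha/\beta)$ is exponentially small. Lemma~\ref{lem:reduction} then gives $\ell_m(a_{1,c})>\alpha$ for large $K$. By Proposition~\ref{prop:valid}, no valid procedure contains $D_{1,c}$. A smaller shift gives a larger procedure, so $c_K\ge c$ for large $K$.

\emph{Step 3: shifts above $c^*$ succeed.} Let $c>c^*$. By Lemma~\ref{lem:calibrate}, it suffices to show that for large $K$ every critical pair has $\Delta\ge0$. Suppose not. Then there is a sequence of critical pairs with $K\to\infty$, $\Delta<0$ and $m/\sqrt K\to u\in[0,\infty]$. We use \eqref{eq:T}, \eqref{eq:mu} and the binomial moment bound $\E[(Y-\mu)^4]\le C/K^2$ to rule out each value of $u$.

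If $0<u<\infty$, the limit in \eqref{eq:limit} is positive by Lemma~\ref{lem:gauss}, because $c(1-\alpha)>\sigma^2/(2\pi)$.

If $u=0$, then eventually $\mu\le K^{-1/2}$, so that $\E[Y^4]\le C'/K^2$. Since $(Y-w)_+\le Y^4/w^3$ for $w>0$,
\[
\Delta\ge\mu-\frac{\E[Y^4T^3]}{c^3}\ge\frac mK\left(\frac12-C''\frac{m^2}K\right).
\]
This is eventually positive.

If $u=\infty$, write $\Delta=\E[\min\{Y_+,c/T\}]-\E[Y_-]$. Since $Y_-\le(Y-\mu)^4/\mu^3$, we have $\E[Y_-]\le8CK/m^3=o(1/m)$. By Chebyshev's inequality, $P(Y\ge\mu/2)\to1$. By Markov's inequality, $P(T\le2g(m+g)\mid B)\ge1/2$. So for large $K$,
\[
\E[\min\{Y_+,c/T\}]\ge\frac13\min\left\{\frac m{4K},\ \frac c{2g(m+g)}\right\}\ge\frac\delta m
\]
for a constant $\delta>0$, where we used $m^2\ge K$. Again $\Delta$ is eventually positive.

Each case is a contradiction. Hence the conclusions of Theorem~\ref{thm:finite} hold for large $K$, and in particular $c_K\le c$. Together with Step 2, this proves that $c_K\to c^*$. \qed

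\subsection{Proof of Theorem~\ref{thm:oracle}}

By concavity, $F(t)/t$ is continuous and nonincreasing, and it is strictly decreasing wherever it is below $F'(0+)$. Also $F$ is strictly increasing, since $\pibar>0$. It follows that $\rho(\gamma)$ is well defined, continuous and strictly increasing on $[\alpha,1)$. Moreover, $F(\gamma x)-x$ is positive for $0<x<\rho(\gamma)$ and negative for $\rho(\gamma)<x\le1$. The Glivenko--Cantelli theorem then gives $|\BH_\gamma|/K\to\rho(\gamma)$ in probability. In particular, the gate is open with probability tending to one.

\emph{Part (a).} We have $g\le K^{1/8}$, so $c_0=O(K^{3/4})=o(K)$. Also $\beta\to1$ and $b\to1$. Since $Kq\to\infty$ and $\{1-F(\lambda)\}/q\to\pibar$, Chebyshev's inequality gives $\pihat(N)\to\pibar$ in probability. So for each small $\eps>0$, with probability tending to one, $D_K\subseteq\BH_{\alpha/\pibar+\eps}$. This gives the upper bound. For the lower bound, fix $x\in(0,\rho^*)$ and let $r=\lceil xK\rceil$. The $r$th critical value converges in probability to $\alpha x/\pibar$, and $F(\alpha x/\pibar)>x$. Hence $|D_K|\ge r$ with probability tending to one.

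\emph{Part (b).} We may assume that $x\le1$. Let $f\ge\pibar$ be a nonincreasing density of $F$, and note that $\pibar<1$. Generate the data by declaring each hypothesis null independently with probability $\pibar$. Null p-values are uniform, and the others have density $(f-\pibar)/(1-\pibar)$. The p-values are then i.i.d.\ with law $F$. Given the labels they form a model, so $\E[\FDP(D'_K)]\le\alpha$. Given the p-values, hypothesis $i$ is null with probability $\pibar/f(p_i)\in[0,1]$.

Let $L_K$ be the average of the $\lceil xK\rceil$ smallest of these conditional probabilities. Then
\[
\alpha\ge\E\big[L_K\ind{|D'_K|\ge xK}\big].
\]
Put $t=F^{-1}(x)$. The smallest conditional probabilities belong to the smallest p-values, and $\#\{i:p_i\le t\}/K\to x$. By the law of large numbers, $L_K$ converges in probability to $x^{-1}\int_0^t(\pibar/f)\,dF=\pibar t/x$. Hence
\[
\limsup_KP(|D_K'|\ge xK)\le\frac{\alpha x}{\pibar t}=\frac{\alpha F(t)}{\pibar t}.
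\]
This is less than one, because $t>F^{-1}(\rho^*)$ and $F(t)/t$ equals $\pibar/\alpha$ at $F^{-1}(\rho^*)$. \qed

\subsection{Proof of Proposition~\ref{prop:closed}}

We recall the relevant part of the definition in \citet[Section 2, equations (1)--(5)]{goeman2026}. Closed BH is specified by integers $h_{k,s}\in[k,K]$, for $0\le k\le K$ and $1\le s\le K$, with $h_{k,s}=k$ whenever $k+s\le K$. Its thresholds are $\tau_{k,s}=k\alpha/s$ if $h_{k,s}=k$, and otherwise
\[
\tau_{k,s}=\frac{\alpha(k+s-K)\,h_{k,s}}{s\,(h_{k,s}+s-K)}\le\frac{k\alpha}s .
\]
It makes $r$ rejections only if, for every $s$, some $k\le r$ has $h_{k,s}\ge r$ and $p_{(k)}\le\tau_{k,s}$. Here $p_{(k)}$ is the $k$th smallest p-value.

Take $s=K-j$ with $j<r$. Any $k\le j$ has $h_{k,s}=k<r$, so the required $k$ exceeds $j$. Thus, if closed BH makes more than $j$ rejections, so does BH at level $\alpha K/(K-j)$. Now take $j=\lceil yK\rceil$, where $y\in(0,1-\alpha)$ satisfies
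\begin{equation}
\label{eq:y}
\rho\big(\alpha/(1-y)\big)<y .
\end{equation}
By the continuity of $\rho$, closed BH makes at most $\lceil yK\rceil$ rejections with probability tending to one. If $\rho^*<1-\pibar$, then \eqref{eq:y} holds at $y=\rho^*$ because $\rho$ is strictly increasing. It therefore also holds at some $y<\rho^*$.

For the last claim, let $\alpha\le1/4$ and $F(t)=t/2+\min\{1,(2t)^\theta\}/2$ with $\theta\in(0,1)$. Then \eqref{eq:F} holds with $\pibar=1/2$. For $\gamma\in[\alpha,1/2]$, solving $F(\gamma\rho)=\rho$ gives
\[
\rho(\gamma)=\frac1{2\gamma}\left(\frac1\gamma-\frac12\right)^{-1/(1-\theta)},
\]
which tends to zero as $\theta\uparrow1$. Let $y=2\rho(3\alpha/2)$. For $\theta$ close to one, we have $\rho^*<1/2$ and $y\le1/3$. Then $\alpha/(1-y)\le3\alpha/2$, so \eqref{eq:y} holds. Finally,
\[
\frac{\rho^*}y=\frac{\rho(2\alpha)}{2\rho(3\alpha/2)}\ge\frac38\left(\frac43\right)^{1/(1-\theta)},
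\]
which tends to infinity as $\theta\uparrow1$. \qed

\end{document}
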